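\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\add}{add}

\begin{document}
\title{Trace ideals, blow-ups and Arf rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid over any Noetherian ring, of Dao and Lindo's theorem that all regular trace ideals are stable if and only if all regular integrally closed ideals are.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian ring, and call an ideal \emph{regular} if it contains a nonzerodivisor. Following Lipman \cite{Lipman}, a regular ideal is \emph{stable} when its endomorphism ring is its whole blow-up ring. A one dimensional Cohen-Macaulay ring is \emph{Arf} when its regular integrally closed ideals are all stable. Dao and Lindo proved that a one dimensional Cohen-Macaulay local ring whose regular ideals have principal reductions is Arf if and only if every regular trace ideal is stable \cite[Theorem 7.4]{DL}. In this paper we obtain both directions of that theorem from one elementary lemma. The proof needs no principal reductions, and $R$ need not be local, Cohen-Macaulay or of dimension one.

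The original proof treats the two directions by different methods. The first goes through the theorem that integral closure preserves trace ideals, followed by a comparison of colon ideals with respect to a principal reduction \cite[3.3, 6.1--6.4]{DL}. The second identifies a stable trace with a dual \cite[3.5--3.8]{DL}, and then invokes the reflexivity of integrally closed ideals. Both draw on the theory of $I$-Ulrich modules of Dao, Maitra and Sridhar \cite{DMS}. Independently, Isobe and Kumashiro \cite[Proposition 3.2]{IK} proved the first direction without the hypothesis on reductions. They enlarge the residue field, change the reduction and descend by faithful flatness. Isobe's recent characterization of Arf rings by reflexive ideals \cite[Theorem 2.4]{Isobe} builds on \cite{IK}, and its converse again passes through the reflexivity of integrally closed ideals.

We keep Dao and Lindo's choice of auxiliary ideals, $\bar I$ for one direction and $\tr I$ for the other. What we add is the observation that they play the same role: each contains $I$, and each has a power that is a multiple of $I$. With Lipman's definition of stability this is enough, and duality, reflexivity and change of rings all drop out.

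The paper is arranged as follows. Section \ref{sec_pre} recalls the definitions and three textbook facts. Section \ref{sec_arf} contains the lemma and the main theorem. Section \ref{sec_two}, which is not needed for the main theorem, gives direct proofs of the two structure theorems \cite[Theorems 5.1 and 5.4]{DL}. In the second of these we remove a hypothesis and improve an isomorphism to an equality.

\section{Preliminaries}\label{sec_pre}

Throughout, $R$ is a commutative Noetherian ring with total quotient ring $Q$. Products and colons of $R$-submodules of $Q$ are formed in $Q$. We write $\bar I$ for the integral closure of an ideal $I$ and $M^*$ for $\Hom_R(M,R)$.

\begin{dfn}
The \emph{trace} of an $R$-module $M$ is $\tr M=\sum_{f\in M^*}f(M)$. Ideals of this form are called \emph{trace ideals}.
\end{dfn}

\begin{dfn}[{\cite[Definition 1.3]{Lipman}, \cite[Section 3]{DL}}]
The \emph{blow-up ring} of a regular ideal $I$ is $B(I)=\bigcup_{n\geq 1}(I^n:I^n)$, and $I$ is \emph{stable} if $B(I)=I:I$. Explicitly, for all $q\in Q$ and $n\geq 1$,
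\[ qI^n\subseteq I^n \quad\Longrightarrow\quad qI\subseteq I. \]
\end{dfn}

The next lemma is standard. We include the short arguments to show how little is being used.

\begin{lem}\label{basic}
Let $I$ be a regular ideal.
\begin{enumerate}
\item If $I$ is a trace ideal, then every $R$-linear map $I\to R$ has image in $I$.
\item $\tr I=I(R:I)\supseteq I$.
\item $J=\bar I$ is an integrally closed ideal, and $IJ^{k-1}=J^k$ for some $k\geq 1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $I=\tr M$ and $g\in I^*$. For each $f\in M^*$ we have $gf\in M^*$, so $g(f(M))\subseteq I$.

(2) If $b\in I$ is a nonzerodivisor, then any $g\in I^*$ is multiplication by $g(b)/b$. So $I^*=R:I$, and this module contains $1$.

(3) See \cite[Corollaries 1.3.1 and 1.2.5]{SH}. For the equality, let $a_1,\dots,a_r$ generate $J$. Their equations of integral dependence give a $d\geq1$ with $a_i^d\in IJ^{d-1}$ for all $i$. Every monomial of degree $k=rd$ in the $a_i$ has some $a_i^d$ as a factor.
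\end{proof}

\section{Stable trace ideals and Arf rings}\label{sec_arf}

In this section we prove the main theorem. The following lemma handles both directions.

\begin{lem}\label{key}
Let $I\subseteq J$ be regular ideals with $J$ stable. Suppose that $IC=J^k$ for some $R$-submodule $C$ of $Q$ and some $k\geq 1$. If $I$ is a trace ideal or is integrally closed, then $I$ is stable.
\end{lem}

\begin{proof}
Let $q\in Q$ satisfy $qI^n\subseteq I^n$ with $n\geq 1$. Multiplying by $C^n$ gives $qJ^{kn}\subseteq J^{kn}$. Since $J$ is stable,
\[ qI\subseteq qJ\subseteq J\subseteq R. \]
If $I$ is a trace ideal, then $qI\subseteq I$ by Lemma \ref{basic}(1). If $I$ is integrally closed, take $a\in I$. The element $qa$ of $R$ satisfies $(qa)^n\in q^nI^n\subseteq I^n$, so it is integral over $I$ and lies in $I$. Again $qI\subseteq I$.
\end{proof}

\begin{thm}\label{main}
For any commutative Noetherian ring $R$, the following are equivalent:
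\begin{enumerate}
\item Every regular integrally closed ideal is stable.
\item Every regular trace ideal is stable.
\end{enumerate}
In particular, a one dimensional Cohen-Macaulay local ring is Arf if and only if every regular trace ideal is stable.
\end{thm}

\begin{proof}
$(1)\implies(2)$: Let $I$ be a regular trace ideal. Then $J=\bar I$ contains $I$ and is stable by (1), and $IJ^{k-1}=J^k$ for some $k$. By Lemma \ref{key}, $I$ is stable.

$(2)\implies(1)$: Let $I$ be a regular integrally closed ideal. Then $J=\tr I$ contains $I$ and is stable by (2), and $I(R:I)=J$. By Lemma \ref{key}, $I$ is stable.
\end{proof}

\begin{rem}
The individual steps of Lemma \ref{key} have precedents. The inclusion $B(I)\subseteq B(IC)$ is classical. Isobe and Kumashiro use the fact that a trace ideal $I$ is a module over $\bar I:\bar I$ in the proof of \cite[Proposition 3.2]{IK}. Our displayed inclusion says that $I\subseteq R:B(I)$, and this conductor is studied in \cite[Section 4]{DMS}. The last step is a variant of the familiar fact that the Ratliff--Rush closure lies in the integral closure; see \cite{HLS}.
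\end{rem}

\begin{ex}\label{ex}
The last hypothesis of Lemma \ref{key} cannot be omitted. Let $F$ be a field, $R=F[[t^3,t^4,t^5]]$ and $I=(t^3,t^4)$. The maximal ideal $J=t^3F[[t]]$ is stable, and $IJ=J^2=I^2=t^6F[[t]]$. Thus $t\in B(I)$. But $t^5\notin I$, so $I$ is not stable.
\end{ex}

\section{Two theorems on duals and homomorphisms}\label{sec_two}

In this section $R$ is a one dimensional Cohen-Macaulay local ring, as in \cite{DL}. We use this assumption only through \cite[Lemma 1.11]{Lipman}: a regular ideal $I$ is stable if and only if $I^2=xI$ for some nonzerodivisor $x\in I$. In that case $I=xS$, where $S$ is the ring $I:I$.

\begin{lem}\label{Smod}
Let $I=xS$ be a stable trace ideal, with $S=I:I$. Then $\tr N\subseteq I$ for every $S$-module $N$, where the trace is taken over $R$. Moreover $R:S=I$.
\end{lem}

\begin{proof}
Given $f\in N^*$ and $u\in N$, the map $I\to R$, $a\mapsto f((a/x)u)$, sends $x$ to $f(u)$. So $f(u)\in I$ by Lemma \ref{basic}(1). Taking $N=S$ gives $I\subseteq R:S\subseteq \tr S\subseteq I$.
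\end{proof}

The next result is \cite[Theorem 5.1]{DL}. Its splitting is the one underlying the original proof and \cite[Proposition 3.4]{IK}. Writing it explicitly makes it independent of Lindo's theorem on centers \cite[Corollary 3.24]{Lindo}, whose relevant case we then check by hand.

\begin{thm}\label{summand}
Let $M$ be an $R$-module whose trace $I$ is regular and stable. Then $I\in\add(M^*)$, that is, $I$ is a direct summand of $(M^*)^{\oplus r}$ for some $r$. Moreover $\tr(M^*)=I$, the center of $\End_R(M^*)$ is $S=I:I$, and $I$ is the conductor $R:S$.
\end{thm}

\begin{proof}
Every $f\in M^*$ takes values in $I$, so $M^*$ is an $S$-module. Write $I=xS$ and $x=\sum_{i=1}^r f_i(m_i)$ with $f_i\in M^*$ and $m_i\in M$. The maps
\[ I\longrightarrow (M^*)^{\oplus r}\longrightarrow I,\qquad a\mapsto \Big(\frac ax f_i\Big)_i,\qquad (g_i)_i\mapsto \sum_i g_i(m_i) \]
compose to the identity. Hence $I\in\add(M^*)$ and $I\subseteq\tr(M^*)$. Lemma \ref{Smod} gives $\tr(M^*)\subseteq I$ and $R:S=I$.

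The action of $S$ on $M^*$ is faithful, because $sf_i=0$ for all $i$ forces $sx=0$. It commutes with all $R$-endomorphisms, because $xS\subseteq R$ and $x$ is a nonzerodivisor on $M^*$. Conversely, let $\varphi\in\End_R(M^*)$ be central and let $f\in M^*$. Since $\varphi$ commutes with $g\mapsto g(m_i)f$, we have $f_i(m_i)\varphi(f)=\varphi(f_i)(m_i)f$. Summing over $i$ gives $x\varphi(f)=cf$, where $c=\sum_i\varphi(f_i)(m_i)\in I$. So $\varphi$ is multiplication by $c/x\in S$.
\end{proof}

\begin{rem}
In \cite[Theorem 5.1]{DL} the conductor is written $\mathfrak C_{\End_R(M)/R}$. We read this as the conductor of the center of $\End_R(M^*)$, which is the ring used in the proof there. For reflexive $M$ it is also the center of $\End_R(M)$. In general the dual is needed: the ideal $(t^3,t^4)$ of Example \ref{ex} has endomorphism ring $R$, while its trace is the stable maximal ideal.
\end{rem}

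Our last theorem contains \cite[Theorem 5.4]{DL}. There the second assertion is an isomorphism, and $I\cap J$ is also assumed to be stable.

\begin{thm}\label{hom}
If $I$ and $J$ are stable trace ideals, then
\[ \Hom_R(I,J)\cong\tr(IJ)\cong\Hom_R(J,I). \]
If $I\cap J$ is a trace ideal, then $\tr(IJ)=I\cap J$.
\end{thm}

\begin{proof}
Write $I=xS$ and $J=yT$ with $S=I:I$ and $T=J:J$. Let $L=R:ST$, an ideal of the ring $ST$. Since $IJ=xyST$, Lemmas \ref{basic}(2) and \ref{Smod} give
\[ \tr(IJ)=ST(R:ST)=L,\qquad \Hom_R(I,J)\cong J:I=(R:T):xS=x^{-1}L. \]
By symmetry $\Hom_R(J,I)\cong y^{-1}L$.

Let $K=I\cap J$. Then $L\subseteq(R:S)\cap(R:T)=K$. Both $SK$ and $TK$ lie in $R$, so if $K$ is a trace ideal they lie in $K$ by Lemma \ref{basic}(1). Then $STK\subseteq K\subseteq R$, and so $K\subseteq L$.
\end{proof}

\end{document}
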